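\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CS}{\mathrm{CS}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title{An elementary construction of the moduli space of character sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

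\begin{document}
\maketitle

\begin{abstract}
\small\textsc{Abstract.} Let $G$ be a commutative connected algebraic group in characteristic zero. Ribeiro proved that the multiplicative line bundles with integrable connection on $G$ are parametrized, over seminormal bases, by a smooth group algebraic space $G^\flat$. We give a short proof. The space is defined by an explicit moduli problem on all schemes, and is obtained from a dual abelian variety by forming one torsor and one \'etale quotient. The main step splits extensions of $\Gm$ and $\Ga$ by finding an eigenvector of an invariant vector field. No de Rham spaces, stacks or higher extension sheaves are needed.
\end{abstract}

\section{Introduction}

\subsection*{Motivation from differential equations}

The functions $e^{ax}$ and $t^a$ behave like characters of the additive and multiplicative groups. They are rarely algebraic, but they solve algebraic differential equations, and these equations remember the multiplicativity. The first equation determines $a$, while the second, up to isomorphism, determines $a$ only modulo the integers. One therefore expects their parameter spaces to be $\Ga$ and $\Ga/\mathbb{Z}$. Ribeiro \cite{Rib} constructed such a parameter space for every commutative connected algebraic group.

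\subsection*{Character sheaves in families}

Throughout, $k$ is a field of characteristic zero and $G$ is a commutative connected algebraic group over $k$, with group law $m$. The structure theorem of Barsotti and Chevalley \cite[Thm.~8.27, Prop.~14.32, Cor.~16.15]{Mil} provides an exact sequence
\[0\to L\to G\to A\to 0,\qquad L=T\times U,\]
in which $A$ is an abelian variety, $T$ is a torus and $U\simeq\Ga^n$.

\begin{definition*}
For a $k$-scheme $S$, let $\CS_G(S)$ be the group, under tensor product, of isomorphism classes of line bundles with integrable $S$-connection $(\sL,\nabla)$ on $G_S$ for which $m^*(\sL,\nabla)$ and $(\sL,\nabla)\boxtimes(\sL,\nabla)$ are isomorphic. These are the \emph{character sheaves on $G$ relative to $S$}.
\end{definition*}

Following Swan \cite{Swa}, a ring $R$ is \emph{seminormal} if it is reduced and every solution of $b^3=c^2$ in $R$ has the form $(b,c)=(a^2,a^3)$ with $a\in R$. A scheme is seminormal if it has an open cover by spectra of such rings. We put no finiteness conditions on test schemes and, as in \cite{Rib}, algebraic spaces need not be quasi-separated.

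\subsection*{The representability theorem}

Our aim is a simpler proof of \cite[Thm.~A]{Rib}, in the following form.

\begin{introthm}[\ref{main}]\label{thmA}
There are a smooth commutative connected group algebraic space $G^\flat$ of dimension $\dim G+\dim A$ and homomorphisms
\[G^\flat(S)\to\CS_G(S),\]
natural in the $k$-scheme $S$, which are bijective whenever $S$ is seminormal. If $G$ is semiabelian, they are bijective for all $S$.
\end{introthm}

In particular $\dim G\leq\dim G^\flat\leq2\dim G$. The lower bound is attained exactly for affine $G$, and the upper bound exactly for proper $G$.

\begin{proof}[Sketch of the proof]
Horizontal functions are constant. It follows that a character sheaf is the same as a commutative extension $E$ of $G$ by $\Gm$ with an invariant form extending $\dd z/z$. Let $G^\flat$ classify these objects \emph{together with a splitting of $E$ over $U$}, and let $K$ classify them together with a splitting over $L$.

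An extension split over $L$ is an extension of $A$, so $K$ is a torsor over the dual abelian variety under the space of invariant forms on $G$. Splittings over $T$ exist \'etale-locally, so $G^\flat$ is the quotient of $K$ by the character lattice $X$ of $T$. Over a seminormal base there is exactly one splitting over $U$, so it can be forgotten.

To find the splittings, we let an invariant vector field act on the functions on $E$. The action is locally finite, and a suitable eigenvector is a character of $E$. For $\Gm$ the eigenvector comes from Hensel's lemma. For $\Ga$ the eigenvalue lies in a finite extension of the base ring with one-point geometric fibers, and seminormality puts it in the base ring.
\end{proof}

The same description yields functoriality in $G$ and the exact sequence $0\to A^\flat\to G^\flat\to T^\flat\times U^\flat\to0$ of \cite[\S3.2]{Rib}; see Proposition~\ref{exact}. We do not revisit the other results of that paper.

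\subsection*{Comparison with earlier work}

The proof in \cite{Rib} studies the sheaf $\underline{\operatorname{Ext}}^1(G_{\mathrm{dR}},\Gm)$ attached to the de Rham space of $G$. It relates this sheaf to character sheaves through the Breen--Deligne resolution and Rosenlicht's lemma. It then compares the Cartier duality of group stacks with Laumon's duality of generalized $1$-motives \cite{Lau}, using the vanishing of $\underline{\operatorname{Ext}}^1(\widehat G,\Gm)$ and the theorem of Ribeiro and Rosengarten that $\underline{\operatorname{Ext}}^2(A,\Gm)=0$ \cite{RR}. It also invokes Grothendieck's theorem on extensions of tori and the Traverso--Swan theorem on Picard groups of polynomial rings.

None of these results is assumed here. Besides the structure theorem above, we use the dual abelian variety, the theorem of the cube, Hensel's lemma, flat descent, and quotients by \'etale equivalence relations.

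Several ingredients have earlier sources. Rigidified extensions and their relation to connections are due to Mazur and Messing \cite{MM}, who treat abelian varieties. The formulation by invariant forms is Coleman's; see \cite[\S3.1]{Ber}. The passage from multiplicative torsors to extensions follows \cite[Exp.~VII, \S1]{SGA7}. The group $K$ occurs in \cite{Lau}, and $K/X$ is the definition of $G^\flat$ in \cite{Rib}. For semiabelian $G$, Bertapelle \cite{Ber} had already presented the sheaf of extensions with connection as such a quotient.

The statement of Proposition~\ref{splitting} is also known: see \cite[Exp.~VIII, Prop.~3.3.1]{SGA7} for tori, and \cite[Thm.~C]{RR} for vector groups. Our proof of it borrows two standard devices from the theory of $\mathcal{D}$-modules, namely the eigenspace decomposition for an Euler operator and the Taylor formula for horizontal sections. What this note adds is that direct proof, and the use of a splitting over $U$ as part of the moduli problem.

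\section{Extensions of commutative algebraic groups}

\subsection{Rigidifications and first properties}

Let $S$ be a $k$-scheme. An \emph{extension} of $G_S$ will always mean an exact sequence of abelian fppf sheaves
\[0\to\mathbb{G}_{m,S}\to E\to G_S\to0.\]
Then $E$ is a $\Gm$-torsor over $G_S$, hence a smooth $S$-group scheme. We write its group law $\mu$ multiplicatively, and we denote by $z$ the coordinate on the subgroup $\Gm$. A \emph{splitting over} a subgroup $H\subset G$ is a homomorphism $H_S\to E$ lifting the inclusion.

Forms, vector fields and connections are taken relative to $S$. Since $E$ is commutative, a $1$-form $\theta$ on $E$ is invariant if and only if
\begin{equation}\label{additive}
\mu^*\theta=\pr_1^*\theta+\pr_2^*\theta,
\end{equation}
and invariant forms are closed. Let $\Omega_G$ be the space of invariant $1$-forms on $G$, also viewed as a vector group. The invariant $1$-forms on $E$ make up a vector bundle $\omega_E$ on $S$, and there is an exact sequence
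\begin{equation}\label{cotangent}
0\to\Omega_G\otimes_k\cO_S\to\omega_E\to\cO_S\cdot\dd z/z\to0.
\end{equation}

\begin{definition}
A \emph{rigidification} of $E$ is an invariant $1$-form $\theta$ on $E$ whose restriction to $\Gm$ is $\dd z/z$.
\end{definition}

We use the usual dictionary between a line bundle $\sL$ on $G_S$ and its $\Gm$-torsor of bases $E$. By the rule $\nabla s=s^*\theta\otimes s$ for local bases $s$, connections on $\sL$ correspond to $1$-forms $\theta$ on $E$ whose pullback under the action $\Gm\times E\to E$ is $\dd z/z+\theta$. The connection is integrable if and only if $\theta$ is closed. An isomorphism $\sL\boxtimes\sL\to m^*\sL$ is the same as a map $\mu\colon E\times_SE\to E$ over $m$ that is $\Gm$-equivariant in each variable. It is horizontal if and only if \eqref{additive} holds. Thus every rigidified extension gives a character sheaf, and Baer sums correspond to tensor products.

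\begin{proposition}\label{dictionary}
For every $k$-scheme $S$, this construction identifies the group of isomorphism classes of rigidified extensions of $G_S$ with $\CS_G(S)$. A rigidified extension has no nontrivial automorphisms.
\end{proposition}

\begin{proof}
The variety $G^n$ is smooth and geometrically connected, and $k$ has characteristic zero, so the kernel of $\dd\colon\Gamma(G^n,\cO)\to\Gamma(G^n,\Omega^1)$ is $k$. Tensoring with an arbitrary $k$-algebra, we see that a function on $G^n_S$ with zero differential comes from $S$. Hence:
\begin{itemize}
\item[$(*)$] Two horizontal isomorphisms between the same line bundles with connection on $G^n_S$ are equal if they agree along the zero section.
\end{itemize}
This already rules out automorphisms.

Take a character sheaf, and let $E$, $\theta$ and a horizontal $\mu$ be as in the dictionary. Let $E_0$ be the restriction of $E$ to the zero section. There is a unique $e\in E_0(S)$ with $\mu(e,e)=e$. Indeed, if a local section $e'$ satisfies $\mu(e',e')=ce'$, then $c^{-1}e'$ is the only local solution, and these solutions glue. In each of the identities
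\[\mu(e,u)=u,\qquad\mu(u,v)=\mu(v,u),\qquad\mu(\mu(u,v),w)=\mu(u,\mu(v,w)),\]
the two sides are horizontal isomorphisms over $G_S$, $G_S^2$ or $G_S^3$, and they agree when all variables equal $e$. The identities therefore hold by $(*)$. Inverses exist because, for $u$ above a point $p$ of $G$, the map $\mu(u,-)\colon E_{-p}\to E_0$ is a morphism of torsors, hence an isomorphism. So $E$ is an extension, with $\Gm$ embedded by $z\mapsto ze$, and $\theta$ is a rigidification by \eqref{additive}. This proves surjectivity.

For injectivity, let $\varphi\colon E\to E'$ be a horizontal isomorphism of the torsors underlying two rigidified extensions. After multiplying by a unit on $S$, we may assume that $\varphi$ preserves the identity. Then $\varphi(uv)=\varphi(u)\varphi(v)$ by $(*)$.
\end{proof}

We recall the defining property of the dual abelian variety $A'$ (see \cite[\S\S8, 13]{Mum} and \cite[Ch.~8]{BLR}). It has the same dimension as $A$, and $A'(S)$ is the group of isomorphism classes of line bundles on $A_S$ that are trivial along the zero section and translation-invariant on geometric fibers.

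\begin{proposition}[Barsotti--Weil]\label{BW}
Extensions of $A_S$ have no nontrivial automorphisms, and their isomorphism classes form the group $A'(S)$.
\end{proposition}

\begin{proof}
Every function on $A_S^n$ comes from $S$. The preceding proof therefore applies with the connections omitted. It shows that extensions have no nontrivial automorphisms and are classified by the line bundles $\sL$ with $m^*\sL\simeq\sL\boxtimes\sL$. Restricting this isomorphism to the zero section, and to $\{p\}\times A$ in geometric fibers, shows that $\sL\in A'(S)$. Conversely, the Poincar\'e bundle admits such an isomorphism by the theorem of the cube \cite[\S10]{Mum} on $A\times A\times A'$, and hence so do its pullbacks.
\end{proof}

\subsection{Splittings over tori and vector groups}

\begin{proposition}\label{splitting}
Let $S$ be a $k$-scheme.
\begin{enumerate}
\item[\textup{(a)}] Every extension of $T_S$ splits \'etale-locally on $S$.
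\item[\textup{(b)}] If $S$ is seminormal, every extension of $U_S$ has exactly one splitting.
\end{enumerate}
\end{proposition}

We prepare the proof with two lemmas in dimension one. Let $H$ be either $\Gm=\Spec k[t^{\pm1}]$ with the vector field $\partial=t\,\dd/\dd t$, or $\Ga=\Spec k[x]$ with $\partial=\dd/\dd x$. Let $R$ be a $k$-algebra and $E$ an extension of $H_R$. The scheme $E$ is affine, and its functions of weight one,
\[P=\{f\in\cO(E): f(zu)=zf(u)\text{ for }z\in\Gm,\ u\in E\},\]
form an invertible $\cO(H_R)$-module. Evaluation at the identity, $\varepsilon\colon P\to R$, identifies $R$ with $P/(t-1)P$ or $P/xP$ respectively.

Using the dual of \eqref{cotangent}, choose an invariant vector field $D$ on $E$ lifting $\partial$. It commutes with translations, so it preserves $P$, and
\[D(hf)=\partial(h)f+hDf\qquad(h\in\cO(H_R),\ f\in P).\]
The data $P$, $\varepsilon$ and $D$ are compatible with base change in $R$.

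\begin{lemma}\label{eigenvector}
If some $g\in P$ satisfies $\varepsilon(g)=1$ and $Dg=ag$ with $a\in R$, then $E$ splits.
\end{lemma}

\begin{proof}
On a geometric fiber of $H_R\to\Spec R$, the element $g$ is a nonzero section of a line bundle on a smooth connected curve. At a zero of order $n\geq1$, the section $Dg$ would vanish to order exactly $n-1$, contradicting $Dg=ag$. So $g$ generates $P$, and is a unit on $E$. The function $g(uv)/g(u)g(v)$ descends to $H_R^2$. Its logarithmic derivative in either variable is $a-a=0$, and its value at the origin is $1$, so it equals $1$. Thus $g\colon E\to\Gm$ is a homomorphism restricting to the identity on $\Gm$.
\end{proof}

When $R$ is local with residue field $\kappa$, we say that a monic $q\in R[y]$ has \emph{type} $\lambda\in\kappa$ if it reduces to a power of $y-\lambda$. We write $P_\lambda$ for the set of elements of $P$ killed by $q(D)$ for some $q$ of type $\lambda$. It is a $D$-stable $R$-submodule.

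\begin{lemma}\label{finite}
Every $f\in P$ is killed by $q(D)$ for some monic $q\in R[y]$. If $R$ is strictly henselian, then $P=\bigoplus_{\lambda\in\kappa}P_\lambda$.
\end{lemma}

\begin{proof}
The comultiplication $\Delta$ of $E$ maps $P$ into $P\otimes_RP$, since $f(uv)$ has weight one in each variable. Set
\[V=\{(1\otimes\phi)(\Delta f):\phi\in\Hom_R(P,R)\}\subset P.\]
Taking $\phi=\varepsilon$ shows that $f\in V$. The invariance of $D$ gives $(D\otimes1)\Delta=\Delta D=(1\otimes D)\Delta$, so $V$ is $D$-stable. The $R$-module $P$ is projective, because $\cO(H_R)$ is free over $R$. View it as a direct summand of a free module with basis $(b_j)$, and write $\Delta f$ as a finite sum $\sum f_j\otimes b_j$. Then $V=\sum Rf_j$ is finitely generated, and the Cayley--Hamilton theorem provides $q$.

If $R$ is strictly henselian, then $\kappa$ is algebraically closed. By Hensel's lemma, every monic polynomial is a product of polynomials of distinct types. Two polynomials $q,q'$ of distinct types generate the unit ideal, by Nakayama's lemma for the finite $R$-module $R[y]/(q,q')$. The decomposition now follows from the Chinese remainder theorem.
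\end{proof}

\begin{proof}[Proof of Proposition~\ref{splitting}]
Two splittings in (b) differ by a homomorphism $U_S\to\Gm$. This is trivial, since the units of a polynomial ring over a reduced ring are constant. So splittings in (b) are unique, and local ones glue. In both parts we may thus take $S=\Spec R$, and in (a) we may take $T$ split. As $E$ is commutative, splittings over the factors of a product multiply to a splitting over the product. We are reduced to $H=\Gm$ and $H=\Ga$, where we look for $g$ as in Lemma~\ref{eigenvector}.

\smallskip
(a) A solution $(g,a)$ over a strict henselization of $R$ is already defined over an \'etale neighborhood, so we may assume that $R$ is strictly henselian. The relation $Dt=t(D+1)$ gives $tP_\lambda=P_{\lambda+1}$. Let $Q$ be the sum of the $P_\lambda$ over a set of representatives of $\kappa/\mathbb{Z}$. Since $\mathbb{Z}$ acts freely on $\kappa$, Lemma~\ref{finite} gives
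\[P=\bigoplus_{n\in\mathbb{Z}}t^nQ.\]
Hence $\varepsilon\colon Q\to P/(t-1)P=R$ is an isomorphism. Let $g\in Q$ correspond to $1$. As $Q=Rg$ is $D$-stable, we have $Dg\in Rg$.

\smallskip
(b) Choose $f\in P$ with $\varepsilon(f)=1$, and put
\[B=R[y]/\{q:q(D)f=0\}.\]
This ring contains $R$ because $\varepsilon(f)=1$, and it is finite over $R$ by Lemma~\ref{finite}. The map $q\mapsto q(D)f$ embeds it in $P$.

We claim that each geometric fiber of $\Spec B\to\Spec R$ has at most one point. Let $R'$ be a strict henselization of $R$ at a prime, with residue field $\kappa$, and let $P'=P\otimes_RR'$. The relation $q(D)x=xq(D)+\frac{\dd q}{\dd y}(D)$ shows that if $q(D)$ kills an element $v$, then $q(D)^2$ kills $xv$. So each $P'_\lambda$ is an $R'[x]$-submodule. But $P'$ is indecomposable, since its endomorphism ring $R'[x]$ has no nontrivial idempotents. Hence $P'=P'_\lambda$ for a single $\lambda$. By flatness $B\otimes_RR'$ embeds in $P'$, so a polynomial of type $\lambda$ vanishes in $B\otimes_RR'$. Thus $B\otimes_R\kappa$ is a quotient of some $\kappa[y]/(y-\lambda)^n$, which proves the claim.

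Since $R$ is seminormal, Lemma~\ref{conductor} now gives $R=B_{\mathrm{red}}$. So there is an $a\in R$ for which $y-a$ is nilpotent in $B$. In other words, a power of $N=D-a$ kills $f$, and the sum
\[g=\sum_{n\geq0}\frac{(-x)^n}{n!}\,N^nf\]
is finite. We have $\varepsilon(g)=\varepsilon(f)=1$. Since $Nx=xN+1$, the sum for $Ng$ telescopes to zero, so $Dg=ag$.
\end{proof}

\section{Moduli of rigidified extensions}

\subsection{Construction of the moduli space}

\begin{definition}
For an algebraic subgroup $H\subset G$, let $\mathcal{M}_H(S)$ be the group, under Baer sum, of isomorphism classes of triples $(E,\theta,\sigma)$, where $(E,\theta)$ is a rigidified extension of $G_S$ and $\sigma$ is a splitting of $E$ over $H$. No compatibility between $\theta$ and $\sigma$ is required. We set
\[K=\mathcal{M}_L\qquad\text{and}\qquad G^\flat=\mathcal{M}_U.\]
\end{definition}

Triples satisfy fppf descent, because line bundles, morphisms and differential forms do. They have no nontrivial automorphisms by Proposition~\ref{dictionary}, so each $\mathcal{M}_H$ is an fppf sheaf. The same proposition gives $\mathcal{M}_0=\CS_G$. Restricting splittings therefore defines homomorphisms
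\[K\to G^\flat\to\CS_G.\]
Let $X=\underline{\Hom}(T,\Gm)$ be the character lattice of $T$, an \'etale group scheme over $k$.

\begin{proposition}\label{sequences}
There are exact sequences of fppf sheaves
\[0\to\Omega_G\to K\to A'\to0\qquad\text{and}\qquad0\to X\to K\to G^\flat\to0.\]
The map $K\to A'$ has sections Zariski-locally.
\end{proposition}

\begin{proof}
The functor $(E,\sigma)\mapsto E/\sigma(L_S)$ is an equivalence from extensions of $G_S$ with a splitting over $L$ to extensions of $A_S$. Its inverse is pullback along $G\to A$. By Proposition~\ref{BW}, the pairs $(E,\sigma)$ have no nontrivial automorphisms and are classified by $A'(S)$. Forgetting $\theta$ thus defines $K\to A'$, and the fiber over $(E,\sigma)$ is the set of rigidifications of $E$. By \eqref{cotangent}, for affine $S$ this set is nonempty and is a torsor under $\Omega_G(S)$. This gives the first sequence and the local sections.

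A splitting over $L=T\times U$ is a pair of splittings, one over $T$ and one over $U$. Since triples have no nontrivial automorphisms, the fiber of $K\to G^\flat$ over $(E,\theta,\sigma)$ is the set of splittings of $E$ over $T$. These exist \'etale-locally by Proposition~\ref{splitting}(a). For the trivial extension they form the group $X(S)$.
\end{proof}

\begin{theorem}\label{main}
The sheaf $G^\flat$ is a smooth commutative connected group algebraic space of dimension $\dim G+\dim A$. The map $G^\flat(S)\to\CS_G(S)$ is bijective if $S$ is seminormal or if $U=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{sequences}, $K$ is a Zariski-locally trivial bundle over $A'$ with fiber the affine space $\Omega_G$. So it is a smooth connected scheme of dimension $\dim G+\dim A$. The \'etale group $X$ acts freely on $K$ by translation, so $X\times K\rightrightarrows K$ is an \'etale equivalence relation. Its quotient sheaf $G^\flat$ is therefore an algebraic space, and $K\to G^\flat$ is \'etale and surjective \cite[Tag 02WW]{Stacks}. Hence $G^\flat$ is smooth and connected, of the same dimension as $K$.

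The map to $\CS_G(S)$ forgets the splitting over $U$. If $U=0$ there is nothing to forget. If $S$ is seminormal, this splitting exists and is unique by Proposition~\ref{splitting}(b).
\end{proof}

\begin{example}\label{affine}
Let $G=L$ be affine. Then $(E,\theta,\sigma)\mapsto\sigma^*\theta$ identifies $K$ with $\Omega_L$, and $X$ is embedded by $\chi\mapsto\dd\chi/\chi$. Hence
\[L^\flat=\Omega_T/X\times\Omega_U=T^\flat\times U^\flat.\]
In particular $\Gm^\flat=\Ga/\mathbb{Z}$ and $\Ga^\flat=\Ga$, as expected.
\end{example}

\begin{remark}
Our $G^\flat$ is canonically isomorphic to the space constructed in \cite{Rib}. Indeed, a smooth algebraic space $M$ is the quotient of $W\times_MW\rightrightarrows W$ for any \'etale cover by a scheme $W$, and both terms are smooth schemes. So $M$ is determined by its functor of points on smooth schemes. These are seminormal, and on them both spaces represent $\CS_G$.
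\end{remark}

\subsection{Functorial properties}

A homomorphism $G_1\to G_2$ of commutative connected algebraic groups maps $L_1$ into $L_2$ and $U_1$ into $U_2$. Pulling back triples therefore makes $G^\flat$ and $K=K_G$ contravariant functors of $G$.

\begin{proposition}\label{exact}
The sequence $0\to A^\flat\to G^\flat\to T^\flat\times U^\flat\to0$ is exact.
\end{proposition}

\begin{proof}
By Proposition~\ref{sequences}, $K_A\to K_G$ is a map of extensions of $A'$ that restricts to the inclusion $\Omega_A\subset\Omega_G$. So it is injective, and restriction to $L$ identifies its cokernel with $\Omega_G/\Omega_A=\Omega_L=K_L$. In the exact sequence
\[0\to K_A\to K_G\to K_L\to0,\]
the subgroup $X\subset K_G$ maps isomorphically onto $X\subset K_L$. Divide by these two subgroups, and use $K_A=A^\flat$ and Example~\ref{affine}.
\end{proof}

\appendix
\section{Finite extensions of seminormal rings}

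Apart from reducedness, seminormality entered only through the following classical fact; see \cite{Tra,Swa}. We include the usual conductor argument.

\begin{lemma}\label{conductor}
Let $R$ be a seminormal $k$-algebra, and let $R\subset B$ be a finite extension with $B$ reduced. If every geometric fiber of $\Spec B\to\Spec R$ has at most one point, then $B=R$.
\end{lemma}

\begin{proof}
If $w\in B$ satisfies $w^2,w^3\in R$, then $w\in R$. Indeed, some $a\in R$ has $a^2=w^2$ and $a^3=w^3$, and expanding gives $(a-w)^3=0$.

Let $I=\{b\in B:bB\subset R\}$. This is an ideal of both $R$ and $B$, and it is the annihilator of the finite $R$-module $B/R$. If $b^2\in I$, then $(bc)^2$ and $(bc)^3$ lie in $R$ for every $c\in B$, so $b\in I$. Hence $B/I$ and its subring $R/I$ are reduced.

Suppose that $I\neq R$, and let $\mathfrak{p}\subset R$ be a prime minimal over $I$. Then $(R/I)_{\mathfrak p}$ is the residue field $\kappa(\mathfrak p)$, and $(B/I)_{\mathfrak p}=B\otimes_R\kappa(\mathfrak p)$ is a finite reduced algebra over it. In characteristic zero such an algebra is \'etale, so its degree is its number of geometric points. Therefore $(B/I)_{\mathfrak p}=(R/I)_{\mathfrak p}$, that is, $(B/R)_{\mathfrak p}=0$. This is impossible, because $\mathfrak p$ contains the annihilator of the finite module $B/R$.
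\end{proof}

\end{document}
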